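\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{hyp}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\bb}{\mathbf}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Riem}{Riem}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\tr}{tr}

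\title{A Mean-Field Limit for the Einstein-Vlasov System without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Einstein-Vlasov system is the kinetic model of collisionless matter in general relativity. It is expected to describe a large number of freely falling masses. However, the field equations are quasilinear and do not admit point sources, and convergence of a particle approximation has been known only in spherical symmetry.

We derive the system, with no symmetry or smallness assumption, from $N$ particles with independent random initial data. The particles follow geodesics of a metric which solves the Einstein equations, reduced in a generalised harmonic gauge, with each mass spread over a ball of radius $N^{-\beta}$, for any $0<\beta<1/3$. On any compact time interval on which the limiting solution is smooth, the trajectories converge uniformly, the metric converges in $C^1$, and the curvature converges in $L^2$. The exponent $1/3$ is optimal for the last statement.

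The proof combines a uniform law of large numbers for the linearised gravitational field with energy estimates for the remainder. The timelike character of the trajectories yields a gain of one derivative both where a particle emits the field and where it feels it.
\end{abstract}

\section{Introduction}

The Einstein-Vlasov system governs an ensemble of massive particles, such as the stars of a cluster, falling freely in the spacetime that they generate together. Let $\Sigma$ be $\R^3$ or the torus $\TT^3=\R^3/\mathbb Z^3$. In coordinates $(t,x)\in[0,T]\times\Sigma$ the system is
\begin{equation}\label{eq:EV}
\begin{cases}
\partial_t f+v\cdot\nabla_x f+\nabla_v\cdot\big(f\,F(g,v)\partial g\big)=0,\\[2pt]
\Ein(g)+\Lambda g=8\pi\,\mathsf T[g,f],\\[2pt]
\displaystyle \mathsf T^{\alpha\beta}[g,f]=m\int_{\R^3}\frac{\hat v^\alpha\hat v^\beta}{\sqrt{-g(\hat v,\hat v)}\sqrt{-\det g}}\,f(t,x,\mathrm dv),\qquad \hat v:=(1,v).
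\end{cases}
\end{equation}
Here $g$ is a Lorentzian metric, $\Ein(g)$ is its Einstein tensor, $\Lambda\in\R$, and $m>0$ is the total rest mass. The function $f$ is the probability density of the particles with respect to position and coordinate velocity; it is the usual distribution function on the mass shell multiplied by a Jacobian. The term
\[
\big(F(g,v)\partial g\big)^j:=\big(v^j\Gamma^0_{\alpha\beta}-\Gamma^j_{\alpha\beta}\big)\hat v^\alpha\hat v^\beta
\]
is the acceleration of a geodesic parametrised by $t$. It is linear in the spacetime gradient $\partial g$.

What separates \eqref{eq:EV} from the Vlasov-Poisson and Vlasov-Maxwell systems is that the field determines its own light cones. The force is therefore not a sum of pair interactions, instantaneous or retarded.

In this article we obtain \eqref{eq:EV} as the mean-field limit of an $N$-particle system. The cut-off radius may vanish as fast as $N^{-1/3+\e}$ for any $\e>0$, that is, almost as fast as the distance between neighbouring particles.

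\paragraph{The General-Relativistic Model.}
Local existence for \eqref{eq:EV} is due to Choquet-Bruhat \cite{CB}. See \cite{And} for a survey, and \cite{LT} for global solutions with small data in harmonic coordinates.

A microscopic model cannot use Dirac masses as sources, since the Einstein equations have no satisfactory distributional solutions with matter concentrated on curves \cite{GT}. We use the following regularisation. The field equations are reduced to wave equations by a generalised harmonic gauge \cite{Fr}, the Dirac masses in the stress-energy tensor are mollified, and the particles move on exact geodesics of the resulting metric. This is a grid-free version of the $N$-body schemes of numerical relativity \cite{PE,EWP}. Like the rigid charge model of electrodynamics, it is not covariant at finite $N$. The gauge condition and the constraints hold only in the limit, and their recovery is part of what we prove.

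\paragraph{The Mean-Field Limit for Relativistic and Related Systems.}
For Lipschitz pair forces the mean-field limit is classical \cite{BH,Dob}. For the three-dimensional Vlasov-Poisson system, Lazarovici and Pickl \cite{LP}, building on Boers and Pickl \cite{BP}, reached the cut-off $N^{-1/3+\e}$. This was later lowered to $N^{-5/12+\e}$ \cite{FP}. Without cut-off, the two-dimensional Coulomb case \cite{DJ} and three-dimensional sub-Coulomb forces \cite{NN} have recently been treated. Griffin-Pickering \cite{GP} extended the method of \cite{BP,LP} to the Vlasov-Poisson system for ions, whose potential solves a semilinear elliptic equation.

For hyperbolic fields, Elskens, Kiessling and Ricci \cite{EKR} studied a scalar wave field with fixed cut-off. They pointed out that the microscopic foundations of the Vlasov-Maxwell and Einstein-Vlasov systems had apparently not been established rigorously in any form. Golse \cite{Go} then derived a regularised Vlasov-Maxwell system, and Lazarovici \cite{La} derived the unregularised one with cut-off $N^{-\beta}$, $\beta<1/12$. In these three works the field equation is linear with constant coefficients, and it is solved explicitly.

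For \eqref{eq:EV}, the closest result is that of Rein and Rodewis \cite{RR}, who proved convergence of a particle-in-cell scheme in spherical symmetry. In that setting there are no gravitational waves, and the metric is found from the matter by radial integration. We know of no earlier particle limit for \eqref{eq:EV} without symmetry, for any rate of the cut-off.

\paragraph{The Probabilistic Approach for Quasilinear Coupling.}
We start from the idea of \cite{GP}. When the field depends nonlinearly on the particles, a law of large numbers at the particle positions is not enough. One should prove it uniformly in space, for suitable linear functionals of the empirical measure, and then use deterministic stability of the field equation. From \cite{BP,LP,GP} we also take the comparison with independent trajectories and the use of local Lipschitz moduli. The weight $|\log r|^{1/2}$ on positions, where $r$ is the cut-off radius, comes from \cite{LP}.

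The $L^\infty$ stability estimate used in \cite{GP} has no analogue for wave equations, because waves can focus. We must work with energy norms. At length scale $r$, these control $\partial g$ pointwise only when the error is smaller than $r^{3/2}$. The sampling noise alone is expected to have energy norm of order $(Nr)^{-1/2}$, which is too large near $r=N^{-1/3}$.

We therefore split off the linear response $h$ to the noise, as in the Da Prato-Debussche method for stochastic equations \cite{DD}. The field $h$ is an average of independent terms, and the uniform law of large numbers applies to it. Its pointwise variance is estimated by duality from an energy inequality, so no Green's function is needed and caustics play no role.

We then show that the remainder has energy norm close to $N^{-1/2}+r^2$. This requires a gain of one derivative in the field emitted by the displaced particles, and another in the impulse that a particle receives. Both gains come from the fact that the wave operator is elliptic on functions carried along a timelike curve. For the flat wave operator this mechanism goes back to Glassey and Strauss \cite{GS}; see also the division lemma of \cite{BGP} and the comoving fields of \cite{KKS}.

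\subsection{Main Result}

\paragraph{Notation.}
We write $\nabla$ for the spatial gradient and $\partial=(\partial_t,\nabla)$. Norms of tensors are taken componentwise, and $L^p$, $H^n$ refer to $\Sigma$. On $\TT^3$, $|x|$ is the distance to the origin, and functions supported in $\{|\xi|\le 1/4\}$ are extended periodically. Let $\mc G$ be the set of Lorentzian $4\times4$ matrices whose spatial block is positive definite. For an $N$-tuple $\bb X=(X_i)_{i=1}^N$ we set
\[
|\bb X|_\infty:=\max_i|X_i|,\qquad |\bb X|_2:=\Big(\frac1N\sum_i|X_i|^2\Big)^{1/2},\qquad \mu_{\bb X,\bb V}:=\frac1N\sum_i\delta_{(X_i,V_i)}.
\]

\subsubsection{Mean-Field Dynamics}

\begin{hyp}\label{hyp}
The pair $(\bar g,\bar f)$ is a smooth solution of \eqref{eq:EV} on $[0,T]\times\Sigma$. The metric $\bar g$ takes values in a compact subset of $\mc G$, and each of its derivatives is bounded. The density $\bar f\ge0$ has compact support in $[0,T]\times\Sigma\times\R^3$, the vector $\hat v$ is timelike on this support, and $f_0:=\bar f|_{t=0}$ has integral one.
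\end{hyp}

Let $\mc H^\alpha(t,x):=\bar g^{\mu\nu}\bar\Gamma^\alpha_{\mu\nu}$ be the gauge source functions of the coordinates. Harmonic coordinates correspond to $\mc H=0$. The reduced Ricci tensor of a metric $g$ is
\[
\Ric^{\mc H}(g)_{\alpha\beta}:=\Ric(g)_{\alpha\beta}-g_{\gamma(\alpha}\partial_{\beta)}\big(g^{\mu\nu}\Gamma^\gamma_{\mu\nu}-\mc H^\gamma\big).
\]
It equals $-\frac12g^{\mu\nu}\partial_\mu\partial_\nu g_{\alpha\beta}$ plus a smooth function of $(t,x,g,\partial g)$ \cite{Fr}, and $\Ric^{\mc H}(\bar g)=\Ric(\bar g)$.

For $z\in\supp f_0$, let $(Y,W)(t;z)$ be the geodesic of $\bar g$ issued from $z$:
\[
\dot Y=W,\qquad \dot W=F(\bar g,W)\partial\bar g\,(t,Y),\qquad (Y,W)(0;z)=z .
\]
This flow pushes $f_0$ forward to $\bar f(t)$.

\subsubsection{Particle Dynamics with Smoothed Sources}

Fix an even function $\chi\in C_c^\infty(\R^3)$, non-negative, of integral one and supported in the unit ball. Set $\chi_r:=r^{-3}\chi(\cdot/r)$.

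\begin{definition}
Given $z_1,\dots,z_N\in\supp f_0$, the \emph{particle system} for $(\bb X,\bb V,g)$ is
\begin{equation}\label{eq:N}
\begin{cases}
\dot X_i=V_i,\qquad \dot V_i=F(g,V_i)\partial g\,(t,X_i),\qquad i=1,\dots,N,\\[2pt]
\Ric^{\mc H}(g)=\Lambda g+8\pi\big(\mathsf T^N-\tfrac12(\tr_g\mathsf T^N)\,g\big),\qquad \mathsf T^N:=\mathsf T[g,\chi_r*_x\mu_{\bb X,\bb V}],
\end{cases}
\end{equation}
with $(X_i,V_i)(0)=z_i$ and $(g,\partial_tg)|_{t=0}=(\bar g,\partial_t\bar g)|_{t=0}$. We write $g^N$ for the metric when the dependence on $N$ matters.
\end{definition}

\begin{remark}\label{rmk:local}
For small $r$, \eqref{eq:N} has a unique maximal solution with $g-\bar g$ smooth in time with values in every $H^n$. It can be continued as long as $\partial g$ is bounded, $g$ stays in a compact subset of $\mc G$, and each $\hat V_i$ is uniformly timelike for $g(t,x)$ on $|x-X_i|\le r$. This is the standard local theory of quasilinear wave equations; see \cite{HKM} and \cite[Ch.~16]{Ta}. Indeed, for fixed $N$ and $r$ the source is a smooth function of $(x,g,\bb X,\bb V)$, and the force is Lipschitz in $X_i$ when $g-\bar g\in H^4$. The usual iteration is thus bounded in $H^4\times H^3\times\R^{6N}$ and contracts in $H^3\times H^2\times\R^{6N}$.
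\end{remark}

\subsubsection{Random Initial Data}

Let $z_1,z_2,\dots$ be independent random variables with law $f_0$ on a probability space $(\Omega,\PP)$. We compare \eqref{eq:N} with the auxiliary particles $(Y_i,W_i)(t):=(Y,W)(t;z_i)$. At each time these are independent with law $\bar f(t)$.

\subsubsection{The Limit Theorem}

\begin{thm}\label{thm:main}
Suppose that Assumption~\ref{hyp} holds. Let $\e\in(0,\frac13)$ and $\sigma\in(0,\frac32\e)$. Let $r=r(N)\to0$ with $r\ge N^{-1/3+\e}$. There is a constant $C$ such that the following holds for all large $N$, with
\[
\Delta_N:=\big(N^{-1/2+\sigma}+r^2\big)\exp\big(C|\log r|^{1/2}\big).
\]
With probability at least $1-C\exp(-N^{\sigma/4})$, the solution of \eqref{eq:N} exists on $[0,T]$ and satisfies, for all $t\in[0,T]$,
\begin{align}
|\bb X-\bb Y|_2+|\bb V-\bb W|_2+\|g^N-\bar g\|_{L^2}&\le\Delta_N,\label{eq:main1}\\
|\bb X-\bb Y|_\infty+|\bb V-\bb W|_\infty+\|g^N-\bar g\|_{L^\infty}&\le r^{-1/2}\Delta_N,\label{eq:main2}\\
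\|\partial(g^N-\bar g)\|_{L^\infty}+\|\partial^2(g^N-\bar g)\|_{L^2}&\le r^{-3/2}\Delta_N.\label{eq:main3}
\end{align}
\end{thm}

All three bounds tend to zero, because
\begin{equation}\label{eq:small}
r^{-3/2}\Delta_N\le N^{\sigma-3\e/2}e^{C\sqrt{\log N}}+r^{1/2}e^{C|\log r|^{1/2}}\longrightarrow0 .
\end{equation}
If $r=N^{-\beta}$ with $\frac14\le\beta<\frac13$, then \eqref{eq:main1} is the Monte Carlo rate $N^{-1/2}$, up to an arbitrarily small loss in the exponent.

\begin{cor}\label{cor:main}
In the setting of Theorem~\ref{thm:main}, almost surely the particle system exists on $[0,T]$ for all large $N$. Uniformly on $[0,T]$, $\mu_{\bb X,\bb V}(t)\to\bar f(t)$ in the Wasserstein distance $W_2$, and
\[
\|\Riem(g^N)-\Riem(\bar g)\|_{L^2}+\|\Ein(g^N)+\Lambda g^N-8\pi\mathsf T^N\|_{L^2}\le C r^{-3/2}\Delta_N .
\]
\end{cor}

Thus the full Einstein equations, constraints included, are satisfied up to an error that vanishes strongly. For this type of convergence the exponent $1/3$ cannot be improved.

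\begin{prop}\label{prop:sharp}
Suppose that Assumption~\ref{hyp} holds and that $Nr^3$ is bounded. There is $c>0$ such that, for all large $N$,
\[
\PP\big(\|\Riem(g^N)-\Riem(\bar g)\|_{L^2}\big|_{t=0}\ge c\big)\ge c .
\]
\end{prop}

\begin{remark}
We do not claim that the trajectories fail to converge for smaller cut-offs. Nor do we treat covariant $N$-body problems, such as $N$ black holes, which solve the Einstein equations exactly at finite $N$.
\end{remark}

\subsection{Structure of the Paper}

Section~\ref{sec:field} contains the deterministic estimates for the field equations. Section~\ref{sec:LLN} applies the uniform law of large numbers and identifies an event of high probability. On this event, Theorem~\ref{thm:main} is proved in Section~\ref{sec:MFL}. Corollary~\ref{cor:main} and Proposition~\ref{prop:sharp} are proved in Section~\ref{sec:curv}.

\paragraph{Notation.}
Constants implied by $\lesssim$ may depend on $\bar g,\bar f,T,\chi,\e,\sigma$ and on the number of derivatives involved. They do not depend on $N$, on $r$, or on the moment exponent $p$. We always take $r$ small and set $\ell:=|\log r|^{1/2}\ge1$.

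\section{Analysis of the Field Equations}\label{sec:field}

Put $b^j:=-g^{0j}/g^{00}$, $a^{jk}:=-g^{jk}/g^{00}$ and
\[
P_g:=\partial_t^2-2b\cdot\nabla\partial_t-a:\nabla^2,\qquad \bar P:=P_{\bar g}.
\]
After division by $-g^{00}/2$, the field equations in \eqref{eq:N} and \eqref{eq:EV} become
\[
P_gg=Q(t,x,g,\partial g)+\Theta,\qquad \bar P\bar g=Q(t,x,\bar g,\partial\bar g)+\bar\Theta,
\]
with $Q$ smooth and
\begin{gather*}
\Theta:=\frac1N\sum_iS(g,V_i)\chi_r(x-X_i),\qquad \bar\Theta:=\int S(\bar g,v)\bar f\dd v,\\
S_{\alpha\beta}(g,v):=\frac{16\pi m}{-g^{00}}\,\frac{\hat v_\alpha\hat v_\beta-\frac12g(\hat v,\hat v)g_{\alpha\beta}}{\sqrt{-g(\hat v,\hat v)}\sqrt{-\det g}} .
\end{gather*}

We also use the first-order form of the wave operator. For a pair $\bb q=(q_0,q_1)$ let
\begin{gather*}
\bb P_g\bb q:=\big(\partial_tq_0-q_1,\ \partial_tq_1-2b\cdot\nabla q_1-a:\nabla^2q_0\big),\\
D\bb q:=(q_0,q_1,\nabla q_0),\qquad \partial\bb q:=(q_1,\nabla q_0).
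\end{gather*}
A single function $u$ defines the pair $\bb u=(u,\partial_tu)$, and then $\bb P_g\bb u=(0,P_gu)$.

Let $u:=g-\bar g$. The expression $Q(g,\partial g)-Q(\bar g,\partial\bar g)-(P_g-\bar P)\bar g$ is a smooth function of $(t,x,D\bb u)$ that vanishes at $D\bb u=0$. For small $|u|$, Taylor's formula gives
\begin{align}
P_gu&=\mc B\,D\bb u+\mc Q[D\bb u,D\bb u]+\Theta-\bar\Theta,\label{eq:u}\\
(\bb P_g-\bar{\bb P})\bb q&=\big(0,\ \mc A[u,\nabla D\bb q]\big).\label{eq:Pdiff}
\end{align}
Here $\mc B=\mc B(t,x)$ is linear, and $\mc Q$, $\mc A$ are bilinear with coefficients depending smoothly on $(t,x,D\bb u)$ and $(t,x,u)$ respectively.

Set $\theta[y,v](t,x):=S(\bar g(t,x),v)\chi_r(x-y)$. For $z\in\supp f_0$, the \emph{response to one particle} is the solution $h^z$ of the linear problem
\begin{equation}\label{eq:hz}
\bar Ph^z=\mc B\,D\bb h^z+\theta_z,\qquad \theta_z:=\theta[Y(t;z),W(t;z)],\qquad \bb h^z|_{t=0}=0 .
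\end{equation}
By finite speed of propagation, all $h^z$ are supported in one compact set. The \emph{impulse} that particle $z'$ gives to particle $z$ is
\[
I(t;z,z'):=\int_0^tA(s;z)\,\partial h^{z'}(s,Y(s;z))\dd s,\qquad A(s;z):=F\big(\bar g(s,Y(s;z)),W(s;z)\big).
\]
The aim of this section is the following result. A dot marks the variable integrated against $f_0$.

\begin{prop}\label{prop:response}
The following bounds hold uniformly in $t,x,z,z'$, for each $n\ge0$.
\begin{enumerate}[(i)]
\item $|h^z|\lesssim r^{-1}$ and $|\nabla^nD\bb h^z|\lesssim r^{-2-n}$.
\item $\|h^\bullet(t,x)\|_{L^2(f_0)}\lesssim\ell^2$ and $\|\nabla^nD\bb h^\bullet(t,x)\|_{L^2(f_0)}\lesssim\ell^2r^{-1/2-n}$.
\item $\|I(t;z,\bullet)\|_{L^2(f_0)}\lesssim\ell^2$, \ $\|I(t;\bullet,z')\|_{L^2(f_0)}\lesssim r^{-1/2}$, \ and $|I(t;z,z)|\lesssim r^{-1}$.
\end{enumerate}
\end{prop}

\subsection{Norms Adapted to the Cut-off}

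Define
\begin{gather*}
\|\phi\|_r:=\sum_{n\le2}r^n\|\nabla^n\phi\|_{L^2},\qquad [\phi]_r:=\sup_{y}\,r^{-3/2}\sum_{n\le2}r^n\|\nabla^n\phi\|_{L^2(B_r(y))},\\
\|\phi\|_*:=\sup_y\int_{|\xi|\le1/4}\frac{|\phi(y+\xi)|}{|\xi|^2}\dd\xi .
\end{gather*}
We will often use Agmon's inequality, $\|\phi\|_{L^\infty}\lesssim\|\phi\|_{H^1}^{1/2}\|\phi\|_{H^2}^{1/2}$.

\begin{lemma}\label{lem:norms}
\begin{enumerate}[(i)]
\item $\|\phi\|_{L^\infty}\lesssim[\phi]_r\lesssim\min\big\{r^{-3/2}\|\phi\|_r,\ \sum_{n\le2}r^n\|\nabla^n\phi\|_{L^\infty}\big\}$.
\item $\|\phi\psi\|_r\lesssim[\phi]_r\|\psi\|_r$ and $[\phi\psi]_r\lesssim[\phi]_r[\psi]_r$. If $[\phi]_r\lesssim1$ and $\Xi$ has bounded derivatives up to order two, then $[\Xi(\cdot,\phi)]_r\lesssim1$.
\item $r^{|\alpha|}\|\partial_x^\alpha(\phi\nabla\psi)-\phi\,\partial_x^\alpha\nabla\psi\|_{L^2}\lesssim[\nabla\phi]_r\|\psi\|_r$ for $|\alpha|\le2$.
\item $[\phi]_r\lesssim r^{-1/2}(\|\phi\|_r+\|\nabla\phi\|_r)$.
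\item $\|\phi\|_*\lesssim\|\phi\|_{H^1}$ and $\|\phi\|_*\lesssim r^{-1/2}(\|\phi\|_{L^2}+r\|\nabla\phi\|_{L^2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale $x$ by $r$. Then (i)--(iii) follow from the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ on unit balls, summed over a cover with bounded overlap. For (iv), use $[\phi]_r\lesssim\|\phi\|_{L^\infty}+r[\nabla\phi]_r$, Agmon's inequality and (i). For (v), note that $H^1\subset L^6$, that $|\xi|^{-2}$ has norm $C\rho^{1/2}$ in $L^{6/5}(B_\rho)$, and that it has norm $Cr^{-1/2}$ in $L^2(\R^3\setminus B_r)$.
\end{proof}

\begin{lemma}\label{lem:energy}
If $g$ takes values in a fixed compact subset of $\mc G$ and $[\partial g]_r\lesssim1$, then
\[
\|D\bb q(t)\|_r\lesssim\|D\bb q(0)\|_r+\int_0^t\|D\bb P_g\bb q\|_r\dd s .
\]
For $g=\bar g$ the same estimate holds in every $H^n$, and also with $\bar{\bb P}$ replaced by $\bar{\bb P}-(0,\mc BD)$.
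\end{lemma}

\begin{proof}
Let $(G_0,G_1)=\bb P_g\bb q$ and $\varpi=q_1-b\cdot\nabla q_0$. The matrix $\gamma=a+b\otimes b$ is a positive multiple of the inverse of the spatial metric. We have
\begin{align*}
(\partial_t-b\cdot\nabla)q_0&=\varpi+G_0,\\
(\partial_t-b\cdot\nabla)\varpi&=\gamma:\nabla^2q_0+G_1-b\cdot\nabla G_0+O(|\partial g||\nabla q_0|).
\end{align*}
Differentiating $\int(\varpi^2+\gamma\nabla q_0\cdot\nabla q_0+q_0^2)\dd x$ in time gives the estimate in $L^2$. Apply it to $r^{|\alpha|}\partial_x^\alpha\bb q$ for $|\alpha|\le2$. The commutators are $O(\|D\bb q\|_r)$ by Lemma~\ref{lem:norms}(iii), and Gr\"onwall's lemma absorbs them. For $\bar g$ the coefficients are smooth, so any number of unscaled derivatives can be commuted.
\end{proof}

\subsection{Comoving Fields}

Fix a compact neighbourhood $\mc C$ of $\supp\bar f$ in $[0,T]\times\Sigma\times\R^3$ on which $\hat v$ is timelike for $\bar g$. In this subsection and the next, $a$ and $b$ are the coefficients of $\bar g$. For $(t,y,v)\in\mc C$ let
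\[
M:=a(t,y)-b(t,y)\otimes v-v\otimes b(t,y)-v\otimes v .
\]
The covector $k=(-v\cdot\xi,\xi)$ annihilates $\hat v$, so it is spacelike for $\xi\ne0$. Since $M\xi\cdot\xi=\bar g^{-1}(k,k)/(-\bar g^{00})$, the matrix $M$ is uniformly positive definite on $\mc C$.

Let $\zeta$ be a smooth even cut-off, equal to one near $0$ and supported in $\{|\xi|\le\frac1{16}\}$. The function
\[
\Phi(t,y,v;\xi):=\frac{\zeta(\xi)}{4\pi\sqrt{\det M}\,\sqrt{M^{-1}\xi\cdot\xi}}
\]
is even in $\xi$ and satisfies
\begin{equation}\label{eq:Phi}
-M:\nabla_\xi^2\Phi=\delta_0+\psi,\qquad\text{with $\psi$ smooth and supported in }\supp\zeta .
\end{equation}

\begin{definition}
A smooth kernel $k(t,y,v;\xi)$, depending on $r$ and supported in $\{|\xi|\le\frac18\}$, belongs to $\mc K_n$ if
\[
|\partial_{t,y,v}^\beta\partial_\xi^\alpha k|\lesssim(|\xi|+r)^{-n-|\alpha|}\quad\text{on $\mc C$, for all $\alpha,\beta$.}
\]
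We write $k[y,v]$ for the function $(t,x)\mapsto k(t,y,v;x-y)$, and we set $\omega_n(\xi):=(|\xi|+r)^{-n}\mathbf 1_{|\xi|\le1/4}$.
\end{definition}

Clearly $\chi_r,\theta\in\mc K_3$. Also $\chi_r*\Phi\in\mc K_1$: put the $\xi$-derivatives on $\chi_r$ when $|\xi|\le2r$, and on $\Phi$ otherwise. Multiplication by a smooth function vanishing at $\xi=0$ maps $\mc K_n$ to $\mc K_{n-1}$. If $\bb k\in\mc K_n\times\mc K_{n+1}$, then the entries of $D\bb k$ lie in $\mc K_{n+1}$.

The function $\omega_{n+1}$ is a local Lipschitz modulus for $\mc K_n$ in the sense of \cite{GP}. That is, if $k\in\mc K_n$, $(t,y,v)\in\supp\bar f$ and $|y'-y|\le r$, the mean value theorem gives
\begin{equation}\label{eq:locLip}
r^{|\alpha|}\big|\partial_x^\alpha\big(k[y',v]-k[y,v]\big)\big|\lesssim\omega_{n+1}(x-y)\,|y'-y| .
\end{equation}

\begin{lemma}\label{lem:Schur}
Let $\nu$ be a probability measure and $Z$ a $\Sigma$-valued map with $\nu(Z\in B_r(x))\lesssim r^3$ for all $x$. Then, for $n\ge3$ and $q\in\{2,\infty\}$,
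\[
\Big\|\int\omega_n(\cdot-Z)\,c\dd\nu\Big\|_{L^q}\lesssim\ell^2r^{3-n}\|c\|_{L^q(\nu)},\qquad \|\phi(Z)\|_{L^2(\nu)}\lesssim\|\phi\|_r .
\]
\end{lemma}

\begin{proof}
We have $\|\omega_n\|_{L^1}\lesssim\ell^2r^{3-n}$. Covering by balls of radius $r$ gives the same bound for $\sup_x\int\omega_n(x-Z)\dd\nu$. Schur's test yields the first estimate. For the second, integrate the inequality $|\phi(Z)|^2\lesssim r^{-3}\sum_{j\le2}r^{2j}\|\nabla^j\phi\|^2_{L^2(B_r(Z))}$ with respect to $\nu$.
\end{proof}

The \emph{comoving field} is the pair
\[
\bb E:=(E,\,-v\cdot\nabla_\xi E)\in\mc K_1\times\mc K_2,\qquad E:=S(\bar g(t,y),v)\,\chi_r*\Phi .
\]
It solves the wave equation with source $\theta$, up to terms that are better by one order.

\begin{lemma}\label{lem:param}
There are $\bb R,\bb R''\in\mc K_1\times\mc K_2$ and $\bb R'\in\mc K_2\times\mc K_3$ such that, for all $C^1$ curves $X,U$ with $(t,X,U)\in\mc C$,
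\[
\bar{\bb P}\big(\bb E[X,U]\big)=(0,\theta[X,U])+\bb R[X,U]+\bb R'[X,U](\dot X-U)+\bb R''[X,U]\,\dot U .
\]
\end{lemma}

\begin{proof}
For any kernel $k$,
\[
\partial_t\big(k[X,U]\big)=-U\cdot\nabla_\xi k+(\partial_tk+U\cdot\nabla_yk)+(\dot X-U)\cdot(\nabla_yk-\nabla_\xi k)+\dot U\cdot\nabla_vk .
\]
Applied to $\bb E$, the last three terms contribute to $\bb R$, $\bb R'$ and $\bb R''$ respectively. The first term cancels in the first component of $\bar{\bb P}$. In the second component we are left with
\[
\big((U\cdot\nabla_\xi)^2+2\,(b(t,x)\otimes U):\nabla_\xi^2-a(t,x):\nabla_\xi^2\big)E .
\]
Replacing $x$ by $X$ in the coefficients produces an error in $\mc K_2$. By \eqref{eq:Phi}, what remains is
\[
-M:\nabla_\xi^2E=S(\bar g(t,X),U)(\chi_r+\chi_r*\psi),
\]
which differs from $\theta$ by an element of $\mc K_2$.
\end{proof}

\subsection{The Impulse Along a Timelike Curve}

The next lemma is dual to Lemma~\ref{lem:param}. It replaces the time integral of a gradient along a curve by spatial averages with weight $|\xi|^{-2}$. Given a curve $X$, write $\langle k,\phi\rangle(s):=\int k(s,\xi)\phi(s,X(s)+\xi)\dd\xi$.

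\begin{lemma}\label{lem:impulse}
Let $X$ be a $C^2$ curve with $(s,X,\dot X)\in\mc C$, and let $A(s)$ be a $C^1$ family of linear maps. Assume $|\ddot X|+|A|+|\dot A|\lesssim1$. There are kernels $k_1,\dots,k_4$, depending only on $X$, $A$ and $\bar g$, with
\[
|k_j(s,\xi)|\lesssim|\xi|^{-2}\mathbf 1_{|\xi|\le1/4},\qquad k_4(s,-\xi)=-k_4(s,\xi),
\]
such that, for every smooth pair $\bb q$ with $\bar{\bb P}\bb q=(G_0,G_1)$,
\[
\int_0^tA\,\partial\bb q(s,X(s))\dd s=\Big[\langle k_1,D\bb q\rangle\Big]_0^t+\int_0^t\Big(\langle k_2,D\bb q\rangle+\langle k_3,(G_0,\nabla G_0)\rangle+\langle k_4,G_1\rangle\Big)\dd s .
\]
In particular, the left side is $O\big(\sup_{s\le t}(\|D\bb q\|_*+\|D\bar{\bb P}\bb q\|_*)\big)$.
\end{lemma}

\begin{proof}
Let $V=\dot X$. Evaluate $M$, $\Phi$ and $\psi$ at $(s,X,V)$, and let $a_0,b_0$ be the values of $a,b$ at $(s,X)$. By \eqref{eq:Phi} and integration by parts,
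\begin{align}
\phi(s,X)&=\langle M\nabla\Phi,\nabla\phi\rangle-\langle\psi,\phi\rangle,\label{eq:rep0}\\
\partial_jq_0(s,X)&=\langle\partial_j\Phi,M:\nabla^2q_0\rangle-\langle\psi,\partial_jq_0\rangle.\label{eq:rep1}
\end{align}
Put $\varpi:=q_1-(V+2b_0)\cdot\nabla q_0$. The two equations for $\bb q$ give
\begin{align*}
M:\nabla^2q_0={}&(\partial_s+V\cdot\nabla)\varpi-G_1+(V+2b_0)\cdot\nabla G_0+(\dot V+2\dot b_0)\cdot\nabla q_0\\
&-2(b-b_0)\cdot\nabla q_1-(a-a_0):\nabla^2q_0 .
\end{align*}
Insert this in \eqref{eq:rep1}. The first term contributes
\[
\frac{\mathrm d}{\mathrm ds}\langle\partial_j\Phi,\varpi\rangle-\langle\partial_s\partial_j\Phi,\varpi\rangle,
\]
and $|\partial_s\partial_j\Phi|\lesssim|\xi|^{-2}$ because $\dot M$ is bounded. In the last two terms, integrate by parts once in $\xi$. Since $a-a_0$ and $b-b_0$ are $O(|\xi|)$, the resulting kernels are $O(|\xi|^{-2})$. The function $G_1$ appears only against the odd kernel $\partial_j\Phi$. Multiplying by $A$ and integrating by parts in time proves the identity for the components $\nabla q_0$.

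For the remaining component, write
\[
q_1(s,X)=\frac{\mathrm d}{\mathrm ds}\big(q_0(s,X)\big)-V\cdot\nabla q_0(s,X)-G_0(s,X).
\]
The middle term has just been treated. Integrate the first term by parts in time, and apply \eqref{eq:rep0} to $q_0$ and $G_0$.
\end{proof}

\subsection{The Response to One Particle}

We need one more estimate, which says that long close encounters are rare.

\begin{lemma}\label{lem:coll}
For every $z\in\supp f_0$,
\[
\int\Big(\int_0^T\big(|Y(s;z')-Y(s;z)|+r\big)^{-2}\dd s\Big)^2f_0(z')\dd z'\lesssim\ell^2 .
\]
\end{lemma}

\begin{proof}
By Minkowski's inequality it suffices to treat a time interval of small fixed length $\tau_0$. Let $s<s'$ lie in it and put $\tau=s'-s$. The velocities in $\supp\bar f$ lie in a fixed ball $B_R$. For $v\in B_R$, let $y'(v)$ be the position at time $s'$ of the geodesic with data $(y,v)$ at time $s$. Then $|y'-y|\lesssim\tau$ and $\nabla_vy'=\tau(\mathrm{Id}+O(\tau))$. For small $\tau_0$, the map $v\mapsto y'$ is therefore injective on $B_R$ with Jacobian at least $\tau^3/2$.

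Set $\xi_s:=Y(s;z')-Y(s;z)$. Since $\bar f$ is bounded, the law of $(\xi_s,\xi_{s'})$ under $f_0(z')\dd z'$ has a density bounded by $C\tau^{-3}\mathbf 1_{|\xi-\xi'|\le C\tau}$. Separating the cases $|\xi|\ge2C\tau$ and $|\xi|<2C\tau$, we find
\[
\tau^{-3}\int_{|\xi'-\xi|\le C\tau}(|\xi'|+r)^{-2}\dd\xi'\lesssim(|\xi|+\tau+r)^{-2}.
\]
Hence
\[
\int\frac{f_0(z')\dd z'}{(|\xi_s|+r)^2(|\xi_{s'}|+r)^2}\lesssim\int_{\R^3}\frac{\mathrm d\xi}{|\xi|^2(|\xi|+\tau+r)^2}\lesssim\frac1{\tau+r}.
\]
Integration in $s$ and $s'$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:response}]
Let $\bb E_z:=\bb E[Y(t;z),W(t;z)]$. By Lemma~\ref{lem:param} with $\dot X=U$,
\[
\big(\bar{\bb P}-(0,\mc BD)\big)\bb E_z=(0,\theta_z)+\bb R_z,\qquad |\nabla^nD\bb E_z|+|\nabla^nD\bb R_z|\lesssim\omega_{2+n}(x-Y(t;z)).
\]
Apply Lemma~\ref{lem:energy} to $\bb h^z-\bb E_z$, which has source $-\bb R_z$ and initial data $-\bb E_z(0)$. Since $\|\omega_{2+n}\|_{L^2}\lesssim r^{-1/2-n}$, we obtain
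\begin{equation}\label{eq:hzH}
\|D\bb h^z\|_{H^n}\lesssim r^{-1/2-n},\qquad n\ge0 .
\end{equation}
Agmon's inequality now gives (i).

For $c\in L^2(f_0)$ put $h_c:=\int h^zc(z)f_0(z)\dd z$. Repeat the argument after integrating against $cf_0$. The law of $Y(t;\cdot)$ has bounded density, so Lemma~\ref{lem:Schur} applies and gives
\begin{equation}\label{eq:hcH}
\|D\bb h_c\|_{H^n}\lesssim\ell^2r^{1-n}\|c\|_{L^2(f_0)},\qquad n\ge1 .
\end{equation}
By Agmon's inequality,
\[
|h_c(t,x)|\lesssim\ell^2\|c\|_{L^2(f_0)},\qquad |\nabla^nD\bb h_c(t,x)|\lesssim\ell^2r^{-1/2-n}\|c\|_{L^2(f_0)} .
\]
Taking the supremum over $c$ for fixed $(t,x)$ proves (ii).

The second bound in (iii) follows from \eqref{eq:hzH}, because
\[
\|\partial h^{z'}(s,Y(s;\bullet))\|_{L^2(f_0)}\lesssim\|\partial h^{z'}(s)\|_{L^2}.
\]
For the other two, apply Lemma~\ref{lem:impulse} along $Y(\cdot;z)$ to $\bb h^{z'}$, with $G_0=0$ and $G_1=\mc BD\bb h^{z'}+\theta_{z'}$. This gives
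\[
I(t;z,z')=\mc L_{t,z}(\bb h^{z'})+\int_0^t\langle k_4,\theta_{z'}\rangle\dd s,
\]
where $\mc L_{t,z}$ is linear, independent of $z'$, and satisfies $|\mc L_{t,z}(\bb q)|\lesssim\sup_s\|D\bb q\|_*$.

By Lemma~\ref{lem:norms}(v) and \eqref{eq:hcH}, $|\mc L_{t,z}(\bb h_c)|\lesssim\ell^2\|c\|_{L^2(f_0)}$. By duality, $\|\mc L_{t,z}(\bb h^\bullet)\|_{L^2(f_0)}\lesssim\ell^2$. Moreover
\[
|\langle k_4,\theta_{z'}\rangle|\lesssim\big(|Y(s;z')-Y(s;z)|+r\big)^{-2},
\]
so Lemma~\ref{lem:coll} completes the proof of the first bound.

Finally let $z'=z$. Lemma~\ref{lem:norms}(v) and \eqref{eq:hzH} give $|\mc L_{t,z}(\bb h^z)|\lesssim r^{-1}$. Since $k_4$ is odd and $\chi_r$ is even,
\[
|\langle k_4,\theta_z\rangle|=\Big|\int k_4(s,\xi)\big(S(\bar g(s,Y+\xi),W)-S(\bar g(s,Y),W)\big)\chi_r(\xi)\dd\xi\Big|\lesssim r^{-1}.\qedhere
\]
\end{proof}

\section{Uniform Estimates for Empirical Fields}\label{sec:LLN}

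From now on $r$, $\e$ and $\sigma$ are as in Theorem~\ref{thm:main}. We set $\eta:=N^{-1/2+\sigma}$ and take $N$ so large that $\eta\le r^{3/2}$. Define
\[
\Theta_{\bb Y}:=\frac1N\sum_j\theta_{z_j},\qquad h:=\frac1N\sum_j\big(h^{z_j}-\EE h^{z_j}\big),\qquad I_i(t):=\int_0^tA(s;z_i)\,\partial h(s,Y_i(s))\dd s .
\]
The field $h$ is the linear response to the sampling noise:
\begin{equation}\label{eq:h}
\bar Ph=\mc B\,D\bb h+\Theta_{\bb Y}-\EE\Theta_{\bb Y},\qquad \bb h|_{t=0}=0 .
\end{equation}
All the probability needed for Theorem~\ref{thm:main} is contained in the next statement.

\begin{prop}\label{prop:event}
There is an event $\mc E$ with $\PP(\mc E^c)\lesssim\exp(-N^{\sigma/4})$ on which, for all $t\in[0,T]$,
\begin{gather}
\|h\|_{L^\infty}\le\eta,\qquad \|\nabla^nD\bb h\|_{L^\infty}\le\eta\,r^{-1/2-n}\quad(0\le n\le3),\label{eq:E1}\\
\|\Theta_{\bb Y}-\EE\Theta_{\bb Y}\|_{L^\infty}\le\eta\,r^{-3/2},\qquad \sup_x\#\{i:Y_i\in B_r(x)\}\lesssim Nr^3,\label{eq:E2}\\
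|\bb I(t)|_2\le\eta .\label{eq:E3}
\end{gather}
\end{prop}

Note that \eqref{eq:E3} is better by a factor $r^{1/2}$ than the bound obtained by integrating \eqref{eq:E1} in time.

\subsection{Law of Large Numbers}

We use Bernstein's inequality in Hilbert space, which follows from \cite[Theorem 3.4]{Pi}.

\begin{thm}\label{thm:Bern}
Let $U_1,\dots,U_n$ be independent centred random variables in a separable Hilbert space, with $\|U_j\|\le K_\infty$ and $\EE\|U_j\|^2\le K_2^2$. Then, for $\lambda>0$,
\[
\PP\Big(\Big\|\sum_jU_j\Big\|\ge\lambda\Big)\le2\exp\Big(-\frac{\lambda^2}{2(nK_2^2+K_\infty\lambda/3)}\Big).
\]
Consequently $\|\sum_jU_j\|_{L^p(\Omega)}\lesssim K_2\sqrt{np}+K_\infty p$ for $p\ge2$.
\end{thm}

The following lemma is a moment version of the uniform law of large numbers in \cite{GP}, for functions that need not be convolutions.

\begin{lemma}\label{lem:ULLN}
Let $\Psi(t,x;z)$ vanish for $x$ outside a fixed compact set, and be Lipschitz in $(t,x)$ with constant $O(N^2)$. Suppose that $|\Psi|\le K_\infty$ and $\|\Psi(t,x;\bullet)\|_{L^2(f_0)}\le K_2$. Then, for every $\mc J\subset\{1,\dots,N\}$ and $p\ge\log N$,
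\[
\Big\|\sup_{t,x}\Big|\frac1N\sum_{j\in\mc J}\big(\Psi(t,x;z_j)-\EE\Psi(t,x;z_j)\big)\Big|\Big\|_{L^p(\Omega)}\lesssim K_2\sqrt{\frac pN}+\frac{K_\infty p+1}N .
\]
\end{lemma}

\begin{proof}
Take a mesh of spacing $N^{-3}$ in $(t,x)$. It has $O(N^{12})$ points, and the supremum exceeds the maximum over the mesh by $O(N^{-1})$. The $L^p$ norm of that maximum is at most $(CN^{12})^{1/p}\lesssim1$ times the largest $L^p$ norm at a single point. Now apply Theorem~\ref{thm:Bern}.
\end{proof}

\subsection{The Typical Event}

\begin{proof}[Proof of Proposition~\ref{prop:event}]
Let $p:=N^{\sigma/4}$. For large $N$ we have $\ell^2\le\log N\le p$, and also $Nr^3\ge1$. A random variable with $L^p$ norm $O(p^3N^{-1/2})=O(\eta/p)$ exceeds $\eta$ with probability at most $(C/p)^p\le e^{-p}$. It therefore suffices to prove moment bounds of this size.

\emph{The field and the density.} Apply Lemma~\ref{lem:ULLN} to $h^z$ and to $\nabla^nD\bb h^z$ for $n\le3$. The constants $K_\infty$ and $K_2$ are given by Proposition~\ref{prop:response}(i) and (ii). By the same proposition and \eqref{eq:hz}, the Lipschitz constants are $O(r^{-6})=O(N^2)$. We obtain
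\begin{equation}\label{eq:hmom}
\Big\|\sup_{t,x}|h|\Big\|_{L^p(\Omega)}+r^{1/2+n}\Big\|\sup_{t,x}|\nabla^nD\bb h|\Big\|_{L^p(\Omega)}\lesssim\ell^2\sqrt{\frac pN}+\frac p{Nr^{3/2}}\lesssim\frac{p^2}{\sqrt N}.
\end{equation}
The same bound holds if the sum defining $h$ is restricted to a subset of the indices. This proves \eqref{eq:E1}.

Next apply the lemma to $\theta_z$ and to $r^{-3}\zeta_0((x-Y(t;z))/r)$, where $\zeta_0\in C_c^\infty$ and $\zeta_0\ge\mathbf 1_{B_1}$. In both cases $K_\infty\lesssim r^{-3}$, $K_2\lesssim r^{-3/2}$, and the mean is bounded. Since $\eta r^{-3/2}\le1$, this proves \eqref{eq:E2}.

\emph{The impulses.} Fix $t$ and let $\mathring I(z,z'):=I(t;z,z')-\int I(t;z,z'')f_0(z'')\dd z''$, so that $I_i(t)=\frac1N\sum_j\mathring I(z_i,z_j)$. By Proposition~\ref{prop:response}(iii), the term $j=i$ is $O((Nr)^{-1})=O(N^{-1/2})$.

For the other terms we use the standard decoupling identity (see \cite[\S6.1]{Ve}). With the average taken over all subsets $\mc J\subset\{1,\dots,N\}$,
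\[
\frac1N\sum_{j\ne i}\mathring I(z_i,z_j)=4\operatorname*{Av}_{\mc J}\ \mathbf 1_{i\in\mc J}\,\Psi_{\mc J}(z_i),\qquad \Psi_{\mc J}(z):=\frac1N\sum_{j\notin\mc J}\mathring I(z,z_j).
\]
By the triangle inequality it is enough to estimate $Z_{\mc J}:=\big(\frac1N\sum_{i\in\mc J}|\Psi_{\mc J}(z_i)|^2\big)^{1/2}$ for a fixed $\mc J$.

Condition on $(z_j)_{j\notin\mc J}$. The variables $|\Psi_{\mc J}(z_i)|^2$, $i\in\mc J$, are then independent. They have mean $\mu:=\|\Psi_{\mc J}\|^2_{L^2(f_0)}$, are bounded by $K:=\sup_z|\Psi_{\mc J}(z)|^2$, and have second moment at most $K\mu$. By Theorem~\ref{thm:Bern}, the conditional $L^p$ norm of $Z_{\mc J}^2$ is $O(\mu+Kp/N)$. Hence
\[
\|Z_{\mc J}\|_{L^p(\Omega)}\lesssim\|\mu^{1/2}\|_{L^p(\Omega)}+\sqrt{p/N}\,\|K^{1/2}\|_{L^p(\Omega)} .
\]
For the first term apply Theorem~\ref{thm:Bern} in the Hilbert space $L^2(f_0)$. By Proposition~\ref{prop:response}(iii) we may take $K_2\lesssim\ell^2$ and $K_\infty\lesssim r^{-1/2}$, which gives $O(p^2N^{-1/2})$. For the second term, the version of \eqref{eq:hmom} for subsets gives $\|K^{1/2}\|_{L^p(\Omega)}\lesssim p^2(Nr)^{-1/2}\le p^2$.

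Thus $|\bb I(t)|_2$ has $L^p$ norm $O(p^3N^{-1/2})$ for each $t$. Since $|\dot I_i|\lesssim r^{-2}\le N$, a time mesh of spacing $N^{-2}$ gives the same bound for the supremum over $t$. This proves \eqref{eq:E3}.
\end{proof}

\section{Mean-Field Limit for Einstein-Vlasov}\label{sec:MFL}

The argument in this section is deterministic and takes place on the event $\mc E$. We write
\[
g=\bar g+u,\qquad u=h+w,\qquad \kappa:=\eta+r^2 .
\]
On the torus, $X_i-Y_i$ is defined by lifting both curves from their common initial point. Let $t_*$ be the supremum of the times $t\le T$ such that the solution of \eqref{eq:N} exists on $[0,t]$ and satisfies there
\begin{equation}\label{eq:boot}
\|D\bb w\|_r\le r^{3/2},\qquad |\bb X-\bb Y|_\infty+|\bb V-\bb W|_\infty\le r .
\end{equation}
Both quantities vanish initially, so $t_*>0$. The estimates below are for $t<t_*$.

\subsection{Decomposition of the Metric}

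We first record some consequences of \eqref{eq:boot}. The field $h$ is supported in a fixed compact set. By \eqref{eq:E1}, Lemma~\ref{lem:norms} and $\eta\le r^{3/2}$,
\begin{equation}\label{eq:hb}
[h]_r+\|h\|_r\lesssim\eta,\qquad [D\bb h]_r+\|D\bb h\|_r\lesssim\eta r^{-1/2},\qquad [\nabla D\bb h]_r\lesssim\eta r^{-3/2}\le1 .
\end{equation}
By Lemma~\ref{lem:norms}(i) and (iv) it follows that
\begin{equation}\label{eq:ub}
[u]_r\lesssim r,\qquad [D\bb u]_r\lesssim1 .
\end{equation}
For small $r$, Lemma~\ref{lem:energy} therefore applies to $g$, the continuation conditions of Remark~\ref{rmk:local} hold, and $|\dot V_i|\lesssim1$. The points $(t,X_i,V_i)$ and $(t,X_i,W_i)$ lie in $\mc C$. By \eqref{eq:E2} and \eqref{eq:boot}, Lemma~\ref{lem:Schur} applies to the uniform measure on the indices, with $Z=Y_i$ and also with $Z=X_i$.

Set $\Theta_{\bb X}:=\frac1N\sum_i\theta[X_i,V_i]$.

\begin{lemma}\label{lem:w}
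We have $P_gw=\Theta_{\bb X}-\Theta_{\bb Y}+G$, where $\|G\|_r\lesssim\kappa+\|D\bb w\|_r$.
\end{lemma}

\begin{proof}
Subtracting \eqref{eq:h} from \eqref{eq:u} gives the equation, with
\[
G=\mc B\,D\bb w+\mc Q[D\bb u,D\bb u]-\mc A[u,\nabla D\bb h]+(\Theta-\Theta_{\bb X})+(\EE\Theta_{\bb Y}-\bar\Theta).
\]
By \eqref{eq:ub} and Lemma~\ref{lem:norms}(ii), the coefficients of $\mc Q$ and $\mc A$ are bounded in $[\cdot]_r$. Expanding $u=h+w$ and using \eqref{eq:hb}, we get
\begin{align*}
\|\mc Q[D\bb u,D\bb u]\|_r&\lesssim\eta^2r^{-1}+\|D\bb w\|_r\le\eta+\|D\bb w\|_r,\\
\|\mc A[u,\nabla D\bb h]\|_r&\lesssim\|u\|_r\lesssim\eta+\|w\|_r .
\end{align*}
Next,
\[
\Theta-\Theta_{\bb X}=\Big(\frac1N\sum_i\chi_r(x-X_i)\int_0^1\partial_gS(\bar g+\lambda u,V_i)\dd\lambda\Big)u .
\]
On any ball of radius $r$, only $O(Nr^3)$ terms of the sum are non-zero, and each has $[\cdot]_r$ norm $O(r^{-3})$. So $\|\Theta-\Theta_{\bb X}\|_r\lesssim\|u\|_r$. Finally,
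\[
\EE\Theta_{\bb Y}-\bar\Theta=\int S(\bar g,v)\big(\chi_r*_x\bar f-\bar f\big)\dd v .
\]
This is compactly supported, and it is $O(r^2)$ in $C^2$ because $\chi$ is even and $\bar f$ is smooth.
\end{proof}

A direct estimate of $\Theta_{\bb X}-\Theta_{\bb Y}$ would cost a factor $r^{-1}$. We remove this term by subtracting the change in the comoving fields:
\[
\bb d:=\frac1N\sum_i\big(\bb E[X_i,W_i]-\bb E[Y_i,W_i]\big),\qquad \bb q:=\bb w-\bb d .
\]
The reference velocity $W_i$ is used in both terms, so that $\dot V_i$ does not enter. Note that $\bb q(0)=0$.

\begin{lemma}\label{lem:q}
The following estimates hold:
\begin{gather}
\|D\bb d\|_r+r\|\nabla D\bb d\|_r\lesssim\ell^2|\bb X-\bb Y|_2,\qquad \|D\bb d\|_{L^\infty}\lesssim\ell^2|\bb X-\bb Y|_\infty,\label{eq:d}\\
\|D\bb P_g\bb q\|_r\lesssim\kappa+\|D\bb q\|_r+\ell^2\big(|\bb X-\bb Y|_2+|\bb V-\bb W|_2\big).\label{eq:q}
\end{gather}
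\end{lemma}

\begin{proof}
The entries of $D\bb E$ lie in $\mc K_2$, so \eqref{eq:locLip} gives
\[
r^{|\alpha|}|\partial_x^\alpha D\bb d|\lesssim\frac1N\sum_i\omega_3(x-Y_i)|X_i-Y_i| .
\]
Lemma~\ref{lem:Schur} then yields \eqref{eq:d}.

Apply Lemma~\ref{lem:param} to the curves $(X_i,W_i)$ and $(Y_i,W_i)$. We find that $\bar{\bb P}\bb d-(0,\Theta_{\bb X}-\Theta_{\bb Y})=\frac1N\sum_i\bb G_i$, where
\begin{align*}
\bb G_i={}&\big(0,\ \theta[X_i,W_i]-\theta[X_i,V_i]\big)+\bb R'[X_i,W_i](V_i-W_i)\\
&+\big(\bb R[X_i,W_i]-\bb R[Y_i,W_i]\big)+\big(\bb R''[X_i,W_i]-\bb R''[Y_i,W_i]\big)\dot W_i .
\end{align*}
The kernels $\theta$ and $D\bb R'$ lie in $\mc K_3$, while $D\bb R$ and $D\bb R''$ lie in $\mc K_2$. By \eqref{eq:locLip},
\[
r^{|\alpha|}|\partial_x^\alpha D\bb G_i|\lesssim\omega_3(x-Y_i)\big(|X_i-Y_i|+|V_i-W_i|\big),
\]
and Lemma~\ref{lem:Schur} bounds $\|\frac1N\sum_iD\bb G_i\|_r$ by the last term of \eqref{eq:q}. By \eqref{eq:Pdiff} and Lemma~\ref{lem:w},
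\[
\bb P_g\bb q=(0,G)-\frac1N\sum_i\bb G_i-\big(0,\mc A[u,\nabla D\bb d]\big).
\]
The last term is $O([u]_r\|\nabla D\bb d\|_r)=O(\ell^2|\bb X-\bb Y|_2)$, by \eqref{eq:ub} and \eqref{eq:d}. Since $\|D\bb w\|_r\le\|D\bb q\|_r+\|D\bb d\|_r$, we obtain \eqref{eq:q}.
\end{proof}

\subsection{Dynamical Estimates}

Write $A_i(t):=A(t;z_i)$. The difference of the accelerations is
\begin{align*}
\dot V_i-\dot W_i={}&\big(F(g(X_i),V_i)-A_i\big)\partial g(X_i)+A_i\big(\partial(\bar g+h)(X_i)-\partial(\bar g+h)(Y_i)\big)\\
&+A_i\,\partial h(Y_i)+A_i\,\partial w(X_i).
\end{align*}
By \eqref{eq:hb} and \eqref{eq:ub}, both $\partial g$ and $\nabla\partial(\bar g+h)$ are bounded. Therefore
\begin{equation}\label{eq:V}
\Big|(V_i-W_i)(t)-I_i(t)-\int_0^tA_i\,\partial w(s,X_i)\dd s\Big|\lesssim\int_0^t\big(|X_i-Y_i|+|V_i-W_i|+|u(s,X_i)|\big)\dd s .
\end{equation}
We use this inequality twice, first in mean square and then for each particle.

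\begin{prop}\label{prop:l2}
For $t<t_*$,
\[
|\bb X-\bb Y|_2+|\bb V-\bb W|_2+\|D\bb w\|_r+\|D\bb q\|_r+\|D\bb P_g\bb q\|_r\le\kappa e^{C\ell}.
\]
\end{prop}

\begin{proof}
Consider the anisotropic quantity
\[
J:=\ell\,|\bb X-\bb Y|_2+|\bb V-\bb W|_2+\ell^{-1}\|D\bb q\|_r .
\]
By \eqref{eq:d}, $\|D\bb w\|_r\lesssim\ell J$. We estimate the three parts of $J$ in turn. First,
\[
\ell\,|\bb X-\bb Y|_2\le\ell\int_0^tJ\dd s .
\]
Second, take the norm $|\cdot|_2$ in \eqref{eq:V}. Use \eqref{eq:E3} for $\bb I$, and the second estimate of Lemma~\ref{lem:Schur} for $\partial w(X_i)$ and $u(X_i)$. This gives
\[
|\bb V-\bb W|_2\lesssim\eta+\int_0^t\big(J+\|D\bb w\|_r\big)\dd s\lesssim\eta+\ell\int_0^tJ\dd s .
\]
Third, \eqref{eq:q} implies $\|D\bb P_g\bb q\|_r\lesssim\kappa+\ell^2J$. By Lemma~\ref{lem:energy},
\[
\ell^{-1}\|D\bb q\|_r\lesssim\kappa+\ell\int_0^tJ\dd s .
\]
Gr\"onwall's lemma yields $J\lesssim\kappa e^{C\ell}$. Constants and powers of $\ell$ are absorbed by enlarging $C$.
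\end{proof}

Bounding $\partial w(X_i)$ by the Sobolev embedding would now lose a factor $r^{-3/2}$, which is too much to recover \eqref{eq:boot}. Lemma~\ref{lem:impulse} reduces the loss to $r^{-1/2}$.

\begin{prop}\label{prop:linf}
For $t<t_*$,
\[
|\bb X-\bb Y|_\infty+|\bb V-\bb W|_\infty+\|u\|_{L^\infty}\le r^{-1/2}\kappa e^{C\ell}.
\]
\end{prop}

\begin{proof}
The bound on $u$ follows from \eqref{eq:E1}, Lemma~\ref{lem:norms}(iv) and Proposition~\ref{prop:l2}. By \eqref{eq:E1} we also have $|\bb I|_\infty\lesssim\eta r^{-1/2}$.

In \eqref{eq:V} write $\partial w=\partial\bb q+\partial\bb d$. By \eqref{eq:Pdiff}, $\bar{\bb P}\bb q=\bb P_g\bb q-(0,\mc A[u,\nabla D\bb q])$. Since $\|u\|_{L^\infty}\lesssim r$, Lemma~\ref{lem:norms}(v) and Proposition~\ref{prop:l2} give
\begin{align*}
\|D\bb q\|_*+\|D\bar{\bb P}\bb q\|_*&\lesssim\|D\bb q\|_*+\|D\bb P_g\bb q\|_*+r\|\nabla D\bb q\|_*\\
&\lesssim r^{-1/2}\big(\|D\bb q\|_r+\|D\bb P_g\bb q\|_r\big)\lesssim r^{-1/2}\kappa e^{C\ell}.
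\end{align*}
Apply Lemma~\ref{lem:impulse} along the true trajectory $X_i$, with coefficient $A_i$. We obtain
\[
\Big|\int_0^tA_i\,\partial\bb q(s,X_i)\dd s\Big|\lesssim r^{-1/2}\kappa e^{C\ell}.
\]
The term $\partial\bb d$ is bounded pointwise by \eqref{eq:d}. Hence $J_\infty:=\ell\,|\bb X-\bb Y|_\infty+|\bb V-\bb W|_\infty$ satisfies
\[
J_\infty(t)\lesssim r^{-1/2}\kappa e^{C\ell}+\ell\int_0^tJ_\infty\dd s ,
\]
and Gr\"onwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:small}, $\kappa e^{C\ell}\le\frac12r^{3/2}$ for large $N$. Propositions~\ref{prop:l2} and \ref{prop:linf} then improve both bounds in \eqref{eq:boot} by a factor $\frac12$. By Remark~\ref{rmk:local} and continuity, $t_*=T$ and the solution exists on $[0,T]$. The two propositions and \eqref{eq:hb} give \eqref{eq:main1} and \eqref{eq:main2}. They also give
\[
\|\partial u\|_{L^\infty}+\|D\bb u\|_{L^2}+\|\nabla\partial u\|_{L^2}\lesssim r^{-3/2}\kappa e^{C\ell}.
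\]

It remains to estimate $\partial_t^2u$. By \eqref{eq:locLip} and Lemma~\ref{lem:Schur},
\[
\|\Theta_{\bb X}-\Theta_{\bb Y}\|_{L^2}\lesssim\ell^2\big(r^{-1}|\bb X-\bb Y|_2+|\bb V-\bb W|_2\big).
\]
The differences $\Theta-\Theta_{\bb X}$ and $\EE\Theta_{\bb Y}-\bar\Theta$ were estimated in Lemma~\ref{lem:w}. The difference $\Theta_{\bb Y}-\EE\Theta_{\bb Y}$ is compactly supported and is bounded in \eqref{eq:E2}. Altogether,
\begin{equation}\label{eq:Theta}
\|\Theta-\bar\Theta\|_{L^2}\lesssim r^{-3/2}\kappa e^{C\ell}.
\end{equation}
Equation \eqref{eq:u} now gives the same bound for $\|\partial_t^2u\|_{L^2}$, which proves \eqref{eq:main3}. The probability estimate is that of Proposition~\ref{prop:event}.
\end{proof}

\section{Convergence of the Curvature}\label{sec:curv}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By the Borel-Cantelli lemma, almost surely $\mc E$ occurs for all large $N$. Then \eqref{eq:main1} gives $W_2(\mu_{\bb X,\bb V},\mu_{\bb Y,\bb W})\le\Delta_N$. The empirical measure of $z_1,\dots,z_N$ converges almost surely to $f_0$ in $W_2$, since $f_0$ has compact support. The geodesic flow of $\bar g$ is Lipschitz on $\supp f_0$, uniformly in time. Hence $W_2(\mu_{\bb Y,\bb W}(t),\bar f(t))\to0$ uniformly on $[0,T]$.

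The Riemann tensor is linear in $\partial^2g$ and quadratic in $\partial g$, with coefficients smooth in $g$. Since $g$ and $\partial g$ are bounded,
\[
\|\Riem(g)-\Riem(\bar g)\|_{L^2}+\|\Ein(g)-\Ein(\bar g)\|_{L^2}\lesssim\|D\bb u\|_{L^2}+\|\partial^2u\|_{L^2}\lesssim r^{-3/2}\Delta_N .
\]
The tensor $\mathsf T^N$ is the trace reversal of $-g^{00}\Theta/(16\pi)$, and $\mathsf T[\bar g,\bar f]$ is obtained from $\bar\Theta$ in the same way. So \eqref{eq:Theta} gives $\|\mathsf T^N-\mathsf T[\bar g,\bar f]\|_{L^2}\lesssim r^{-3/2}\Delta_N$. Subtracting the Einstein equations for $\bar g$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
At $t=0$ we have $u=\partial_tu=0$. The only second derivative of $u$ that can be non-zero there is $\partial_t^2u$, which equals $\Theta-\bar\Theta$ by \eqref{eq:u}. Thus, up to a sign convention,
\[
\Riem(g)_{0j0k}-\Riem(\bar g)_{0j0k}=-\tfrac12(\Theta-\bar\Theta)_{jk}\qquad\text{at }t=0 .
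\]
Since $g(\hat v,\hat v)<0$ and $g_{11}>0$, we have $S_{11}>0$. Hence $\phi:=\bar\Theta_{11}(0,\cdot)$ is compactly supported and not identically zero.

Let $\mc U$ be the set of points at distance greater than $r$ from every $X_i(0)$. On $\mc U$ we have $\Theta(0,\cdot)=0$. The squared $L^2$ norm of the difference of curvatures is therefore at least $Z/4$, where $Z:=\int_{\mc U}\phi^2\dd x$. Because $Nr^3$ is bounded, there is $c_0>0$ such that, for large $N$ and every $x$,
\[
\PP(x\in\mc U)\ge(1-Cr^3)^N\ge c_0 .
\]
So $\EE Z\ge c_0\|\phi\|_{L^2}^2$, while $Z\le\|\phi\|_{L^2}^2$ always. It follows that $\PP\big(Z\ge\frac{c_0}2\|\phi\|_{L^2}^2\big)\ge\frac{c_0}2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{And} H.~Andr\'easson. The Einstein-Vlasov system/kinetic theory. \emph{Living Rev. Relativ.} 14 (2011), 4.
\bibitem{BP} N.~Boers and P.~Pickl. On mean field limits for dynamical systems. \emph{J. Stat. Phys.} 164 (2016), 1--16.
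\bibitem{BGP} F.~Bouchut, F.~Golse and C.~Pallard. Classical solutions and the Glassey-Strauss theorem for the 3D Vlasov-Maxwell system. \emph{Arch. Ration. Mech. Anal.} 170 (2003), 1--15.
\bibitem{BH} W.~Braun and K.~Hepp. The Vlasov dynamics and its fluctuations in the $1/N$ limit of interacting classical particles. \emph{Comm. Math. Phys.} 56 (1977), 101--113.
\bibitem{CB} Y.~Choquet-Bruhat. Probl\`eme de Cauchy pour le syst\`eme int\'egro-diff\'erentiel d'Einstein-Liouville. \emph{Ann. Inst. Fourier} 21 (1971), 181--201.
\bibitem{DD} G.~Da Prato and A.~Debussche. Two-dimensional Navier-Stokes equations driven by a space-time white noise. \emph{J. Funct. Anal.} 196 (2002), 180--210.
\bibitem{Dob} R.~L.~Dobrushin. Vlasov equations. \emph{Funct. Anal. Appl.} 13 (1979), 115--123.
\bibitem{DJ} M.~Duerinckx and P.-E.~Jabin. A duality method for mean-field limits with singular interactions: the 2D Vlasov-Poisson equation and fluctuations. arXiv:2608.04104.
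\bibitem{EWP} W.~E.~East, R.~Wojtak and F.~Pretorius. Einstein-Vlasov calculations of structure formation. arXiv:1908.05683.
\bibitem{EKR} Y.~Elskens, M.~K.-H.~Kiessling and V.~Ricci. The Vlasov limit and its fluctuations for a system of particles which interact by means of a wave field. arXiv:math-ph/0506078; see also \emph{Comm. Math. Phys.} 285 (2009), 673--712.
\bibitem{FP} M.~Feistl-Held and P.~Pickl. On the mean-field limit for the Vlasov-Poisson system. arXiv:2504.01471.
\bibitem{Fr} H.~Friedrich. On the hyperbolicity of Einstein's and other gauge field equations. \emph{Comm. Math. Phys.} 100 (1985), 525--543.
\bibitem{GT} R.~Geroch and J.~Traschen. Strings and other distributional sources in general relativity. \emph{Phys. Rev. D} 36 (1987), 1017--1031.
\bibitem{GS} R.~T.~Glassey and W.~A.~Strauss. Singularity formation in a collisionless plasma could occur only at high velocities. \emph{Arch. Ration. Mech. Anal.} 92 (1986), 59--90.
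\bibitem{Go} F.~Golse. The mean-field limit for a regularized Vlasov-Maxwell dynamics. \emph{Comm. Math. Phys.} 310 (2012), 789--816.
\bibitem{GP} M.~Griffin-Pickering. A probabilistic mean-field limit for the Vlasov-Poisson system for ions. arXiv:2410.10612.
\bibitem{HKM} T.~J.~R.~Hughes, T.~Kato and J.~E.~Marsden. Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity. \emph{Arch. Ration. Mech. Anal.} 63 (1977), 273--294.
\bibitem{KKS} A.~Komech, M.~Kunze and H.~Spohn. Effective dynamics for a mechanical particle coupled to a wave field. \emph{Comm. Math. Phys.} 203 (1999), 1--19.
\bibitem{La} D.~Lazarovici. A particle approximation for the relativistic Vlasov-Maxwell dynamics. arXiv:1602.07251.
\bibitem{LP} D.~Lazarovici and P.~Pickl. A mean field limit for the Vlasov-Poisson system. \emph{Arch. Ration. Mech. Anal.} 225 (2017), 1201--1231.
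\bibitem{LT} H.~Lindblad and M.~Taylor. Global stability of Minkowski space for the Einstein-Vlasov system in the harmonic gauge. \emph{Arch. Ration. Mech. Anal.} 235 (2020), 517--633.
\bibitem{NN} P.~T.~Nam and T.~T.~Nguyen. Propagation of chaos with singular potentials: a weighted duality approach. arXiv:2611.25687.
\bibitem{Pi} I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22 (1994), 1679--1706.
\bibitem{PE} F.~Pretorius and W.~E.~East. Black hole formation from the collision of plane-fronted gravitational waves. \emph{Phys. Rev. D} 98 (2018), 084053.
\bibitem{RR} G.~Rein and T.~Rodewis. Convergence of a particle-in-cell scheme for the spherically symmetric Vlasov-Einstein system. \emph{Indiana Univ. Math. J.} 52 (2003); arXiv:math/0209336.
\bibitem{Ta} M.~E.~Taylor. \emph{Partial Differential Equations III: Nonlinear Equations}. 2nd ed., Springer, 2011.
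\bibitem{Ve} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\end{document}
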